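\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\title[Rigidity of the component graph]{The component graph of the uniform spanning forest: rigidity and non-universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

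\begin{document}

\begin{abstract}
We prove that the component graph of the uniform spanning forest of a transitive graph of dimension $d\geq 9$ almost surely has no non-trivial automorphisms, and that two independent samples are almost surely non-isomorphic. This proves a conjecture of Hutchcroft and Peres, and sharpens their theorem that component graphs in different dimensions can be distinguished. We also show that each dimension $d\geq 9$ contains infinitely many models that are distinguished by almost sure graph properties. Finally, we disprove their conjecture that the first order theory of the component graph depends only on the dimension, giving a counterexample for every $d\geq 13$.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{uniform spanning forest} (USF) of $\Z^d$ is the weak limit of the uniform spanning trees of large boxes. Pemantle \cite{Pem} constructed it, and showed that it is a single tree when $d\leq 4$ and has infinitely many trees when $d\geq 5$. The general theory is due to Benjamini, Lyons, Peres, and Schramm \cite{BLPS}. This paper is about the way in which the trees touch one another.

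A connected, locally finite, transitive graph $\G$ is \textbf{$d$-dimensional} if its balls of radius $n$ have volume of order $n^d$. The dimension is always an integer (see \cite{Woess}), and the free and wired forests of such a graph agree. Let $\F$ be the USF of $\G$ and let $r\geq 1$ be an integer. The \textbf{component graph} $\cC_r(\F)$ has one vertex for each tree of $\F$, and two distinct trees are adjacent when their distance in $\G$ is at most $r$. Benjamini, Kesten, Peres, and Schramm \cite{BKPS} proved that for $\G=\Z^d$ the graph $\cC_1(\F)$ has diameter $\lceil (d-4)/4\rceil$. In particular, it is complete when $d\leq 8$.

Hutchcroft and Peres \cite{HP} found finer invariants. Let $H$ be a finite graph with a non-empty set $\partial$ of \textbf{boundary} vertices, the others being \textbf{interior}. Then $H$ is \textbf{faithfully ubiquitous} in a graph $C$ if every injection from $\partial$ to the vertices of $C$ extends to an injective homomorphism $H\to C$.

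\begin{thm*}[Hutchcroft and Peres {\cite[Theorem 1.1]{HP}}]
For $d\geq 9$, the set of finite graphs with boundary that are faithfully ubiquitous in $\cC_r(\F)$ almost surely depends only on $d$, and is strictly decreasing in $d$.
\end{thm*}

Thus the dimension is universal information that can be read off from the component graph. They proposed two strengthenings for $d\geq 9$. The first \cite[Conjecture 6.1]{HP} is that $\cC_r(\F)$ has no symmetries and is not isomorphic to any fixed graph. The second \cite[Conjecture 6.2]{HP} is that its whole first order theory depends only on $d$. Later work on adjacency in the USF has studied the subgraph induced by a single tree \cite{LPS,LLP}, and we know of no earlier progress on either conjecture.

Our main theorem proves the first conjecture in full. It also separates models of the same dimension, which ubiquitous subgraphs cannot do. Say that two random countable graphs are \textbf{distinguishable} if some isomorphism-invariant Borel property holds almost surely for one and fails almost surely for the other. In this case they are almost surely non-isomorphic under every coupling.

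\begin{thm}\label{thm:main}
Let $\G$ be a $d$-dimensional transitive graph with $d\geq 9$, let $\F$ be its USF, and let $r\geq 1$.
\begin{enumerate}
\item \emph{(\textbf{Rigidity.})} Almost surely, the only automorphism of $\cC_r(\F)$ is the identity.
\item \emph{(\textbf{Distinguishability of samples.})} For every fixed graph $H$, the probability that $\cC_r(\F)$ is isomorphic to $H$ is zero. Hence $\cC_r(\F)$ is almost surely not isomorphic to the component graph of any independent forest.
\item \emph{(\textbf{Distinguishability within a dimension.})} Let $\G'$ be a $d$-dimensional transitive graph, possibly equal to $\G$, with USF $\F'$. Then $\cC_r(\F)$ and $\cC_{r'}(\F')$ are distinguishable for all sufficiently large $r'$.
\end{enumerate}
\end{thm}

All three statements fail for $5\leq d\leq 8$, where the component graph is complete. Item (3) shows that a single graph $\G$ gives rise to infinitely many pairwise distinguishable models. The question answered by item (2) has also been studied for infinite random geometric graphs, where the answer depends on the norm \cite{BJ,BBGLW}.

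The second conjecture is false.

\begin{thm}\label{thm:triangle}
Let $d\geq 13$, and consider the first order sentence `every edge lies in a triangle'.
\begin{enumerate}
\item For the USF of $\Z^d$, the sentence is almost surely false in $\cC_1(\F)$, and almost surely true in $\cC_r(\F)$ for every $r\geq 2$.
\item For the USF of the Cayley graph of $\Z^d$ with generators $\{v:0<\|v\|_1\leq 2\}$, the sentence is almost surely true in $\cC_1(\F)$.
\end{enumerate}
\end{thm}

So the first order theory depends both on $r$ and on the lattice. For $9\leq d\leq 12$ any two trees have a common neighbour \cite[Theorem 1.2]{HP}, so this sentence does not separate the models. We do not decide whether some other first order sentence does so in these four dimensions.

\subsection{The view from a typical edge}

When $d\geq 9$, two adjacent trees are close to each other only in a finite region. Each edge of $\cC_r(\F)$ therefore has a location in $\G$, and one can define the law $\mu_{\G,r}$ of the component graph seen from a \textbf{typical edge}; see Section \ref{sec:typical}. This law is defined using the embedding in $\G$. The following theorem, from which we deduce Theorem \ref{thm:main}(3), shows that it can be recovered from one sample of the abstract graph.

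\begin{thm}\label{thm:typical}
For $i=1,2$, let $\G_i$ be a transitive graph of dimension at least $9$ with USF $\F_i$, and let $r_i\geq 1$. If $\mu_{\G_1,r_1}\neq\mu_{\G_2,r_2}$, then $\cC_{r_1}(\F_1)$ and $\cC_{r_2}(\F_2)$ are distinguishable.
\end{thm}

Khezeli \cite{Khe} proved a statement of this kind for locally finite unimodular networks. Here all degrees are infinite, and the main task is to find a locally finite structure within the component graph.

\subsection{Organisation}

Section \ref{sec:background} collects the results we quote, and Section \ref{sec:sketch} outlines the argument. The estimates are in Section \ref{sec:moments}. We prove the three theorems in Section \ref{sec:proofs}, and list some open problems in Section \ref{sec:closing}.

\section{Background, definitions, and preliminaries}\label{sec:background}

\subsection{Basic notation}

Throughout, $\G$ is a $d$-dimensional transitive graph with $d\geq 9$, vertex set $\V$, degree $D$, and a fixed vertex $o$. We write $\cC=\cC_r(\F)$, and $T(x)$ for the tree containing $x$. The symbols $\preceq,\succeq,\asymp$ denote bounds up to constants depending only on $\G$, $r$, and the number of points involved.

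Let $B(x,R)$ be the ball of radius $R$, and put $\langle xy\rangle=\dist(x,y)+1$ and $g_s(x,y)=\langle xy\rangle^{s-d}$. Summing over dyadic shells gives, for $s,t>0$ with $s+t<d$ and for $L\geq 1$,
\begin{gather}
\sum_{u}g_s(x,u)g_t(u,y)\preceq g_{s+t}(x,y),\label{eq:conv}\\
\frac1{|B(w,L)|}\sum_{z\in B(w,L)}g_s(z,v)\preceq (L+\langle wv\rangle)^{s-d}.\label{eq:avg}
\end{gather}
Let $p_n$ and $G$ be the transition probabilities and the Green function of simple random walk, whose law from $u$ is written $\mathbf P_u$. The estimates of Hebisch and Saloff-Coste \cite{HSC} (see \cite{Woess} for transitive graphs) give
\[
p_n(o,o)\preceq n^{-d/2}\qquad\text{and}\qquad G(x,y)\asymp g_2(x,y).
\]
A walk from $u$ hits a set $A$ with probability at most $\sum_{v\in A}G(u,v)$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{eq:hitball}
\mathbf P_z\bigl(\text{hit }B(o,R)\bigr)\geq 2c_0\qquad\text{for all $R\geq 1$ and $z\in B(o,3R)$}.
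\end{equation}
Indeed, the expected time spent in $B(o,R)$ is $\succeq R^2$ from $z$, and is $\preceq R^2$ from any vertex.

\subsection{Uniform spanning forests and Wilson's algorithm}

Every tree of $\F$ is almost surely one-ended \cite{BLPS,LMS}. We orient each tree towards its end, so that each vertex has one outgoing edge. The infinite oriented path from $x$ is the \textbf{future} of $x$. Each vertex lies in the future of only finitely many vertices. The forest is tail trivial \cite[Theorem 8.3]{BLPS}, and hence \textbf{ergodic}: events invariant under the automorphisms of $\G$ have probability $0$ or $1$.

\textbf{Wilson's algorithm} \cite{Wilson}, \cite[Theorem 5.1]{BLPS} samples $\F$ as follows. Take the vertices in any order. From each, run an independent random walk until it hits the forest built so far, or forever if it does not, and add its loop-erasure to the forest. The order may depend on what has already been built. Distinct components never merge.

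\subsection{The main connectivity estimate}

For a tuple $\mathbf u=(u_1,\ldots,u_k)$ of vertices, let
\[
\Sigma(\mathbf u)=\sum_\tau\prod_{\{i,j\}\in\tau}g_4(u_i,u_j),
\]
where $\tau$ ranges over the trees with vertex set $\{1,\ldots,k\}$.

\begin{thm}[{\cite[Theorem 4.3]{BKPS}, \cite[Theorem 2.1]{HP}}]\label{thm:BKPS}
The probability that $u_1,\ldots,u_k$ lie in a single tree of $\F$ is $\preceq\Sigma(\mathbf u)$.
\end{thm}

We need the following conditional form of \cite[Proposition 2.2]{HP}.

\begin{lem}\label{lem:cond}
Run Wilson's algorithm from finitely many vertices, obtaining a forest $F$, and condition on the walks used so far.
\begin{enumerate}
\item A vertex $u$ lies in the same tree as a given component $F'$ of $F$ with probability at most $\sum_{v\in F'}G(u,v)$.
\item Let $\mathbf u^1,\ldots,\mathbf u^k$ be tuples. The probability that each tuple lies in a single tree, and that these $k$ trees are distinct and disjoint from $F$, is $\preceq\prod_i\Sigma(\mathbf u^i)$.
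\end{enumerate}
\end{lem}

\begin{proof}
For (1), run the next walk from $u$. For (2), continue with the walks from $\mathbf u^1$, then those from $\mathbf u^2$, and so on. On the event in question, no walk from $\mathbf u^i$ is stopped by $F$ or by a branch of another tuple. So for each $i$, the algorithm run with the walks from $\mathbf u^i$ alone also produces a connected forest. These $k$ events are independent of each other and of the conditioning, and Theorem \ref{thm:BKPS} applies to each.
\end{proof}

Since $\sum_u g_4(x,u)g_4(u,y)<\infty$, item (2) gives the following fact.
\begin{equation}\label{eq:finitecontact}
\text{Almost surely, only finitely many vertices are within distance $r$ of two given trees.}
\end{equation}

\subsection{Ubiquity and indistinguishability}

The next two theorems are used only in Section \ref{sec:typical}. The first consists of two special cases of the criterion in \cite[Theorems 1.4 and 1.5]{HP}. For a set of edges $P$, let $V(P)$ be its set of endpoints.

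\begin{thm}[\cite{HP}]\label{thm:HP}
Let $H$ be a finite simple graph with boundary, with interior $V_\circ(H)$.
\begin{enumerate}
\item If $(d-8)|E(H')|\leq(d-4)|V_\circ(H')|$ for every subgraph $H'$ of $H$, then $H$ is almost surely faithfully ubiquitous in $\cC$.
\item Suppose that for every partition $\cP$ of $E(H)$,
\[
\eta(\cP):=\sum_{P\in\cP}\bigl((d-4)|V(P)|-d\bigr)-(d-4)|V_\circ(H)|>0.
\]
Then $H$ is almost surely not faithfully ubiquitous in $\cC$.
\end{enumerate}
\end{thm}

Consider a measurable property of a spanning subgraph of $\G$ together with $k$ of its components. It is a \textbf{tail property} if it is preserved by every change of finitely many edges that changes each of the $k$ components by finitely many vertices.

\begin{thm}[Hutchcroft \cite{Hut}]\label{thm:indist}
A tail property holds either for every $k$-tuple of distinct trees of $\F$ almost surely, or for no such tuple almost surely.
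\end{thm}

\section{Sketch of the proof}\label{sec:sketch}

Let $\cS_R$ be the finite set of trees meeting $B(o,R)$. We first show that for all large $R$, each tree in $\cS_{R+1}\setminus\cS_R$ is identified by its neighbours in $\cS_R$, with a great deal of redundancy. An isomorphism is therefore determined by its values on a finite set, and this remains true if finitely many edges are changed. The propagation is the same as in percolation graph matching \cite{YG}.

It follows that there are only countably many candidates for an isomorphism onto a fixed graph, or for an automorphism. The event that a given candidate works can be approximated by a cylinder event, so it is unlikely to be affected by a local change far from $o$. This device comes from the indistinguishability proofs of \cite{LS,HN}. We make a local change that gives $T(o)$ a new neighbour. The same map must then work before and after the change. This is impossible for an isomorphism onto a fixed graph, and it forces an automorphism to fix $T(o)$.

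For Theorem \ref{thm:typical}, we show that small highly connected subgraphs are locally finite, while large ones exhaust $\cC$. This gives a summable kernel on pairs of edges to which mass transport applies. For Theorem \ref{thm:triangle}, short cycles in $\G$ force a third tree to appear wherever two trees touch. When $\G=\Z^d$ and $r=1$, this can be avoided by wrapping the two trees in separate sheaths.

\section{Moment estimates}\label{sec:moments}

\subsection{Common neighbours of distant trees}

The following sum controls the probability that $m$ given trees have a common neighbour. What matters is that the exponent grows linearly with $m$.

\begin{lem}\label{lem:diagram}
Let $m\geq 26$, and let $y_1,\ldots,y_m$ have pairwise distances at least $\ell\geq 1$. Then
\[
\sum_{\mathbf u\in\V^m}\Sigma(\mathbf u)\prod_{i=1}^m g_4(u_i,y_i)\preceq \ell^{-(m-1)/4}.
\]
\end{lem}

\begin{proof}
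Fix a tree $\tau$ on $\{1,\ldots,m\}$. Its edges and the pairs $(u_i,y_i)$ form a tree on $2m$ labelled points. Deleting the edges of length at least $\ell/(2m)$ separates all the $y_i$, so there are at least $m-1$ such edges. Write $g_4(u,v)=\langle uv\rangle^{-1/4}h(u,v)$, where $h(u,v)=\langle uv\rangle^{17/4-d}$. The first factors contribute $\preceq\ell^{-(m-1)/4}$, and it remains to prove that
\begin{equation}\label{eq:hsum}
\sum_{\mathbf u}\prod_{\{i,j\}\in\tau}h(u_i,u_j)\prod_i h(u_i,y_i)\preceq 1.
\end{equation}

Let $\theta=0.51$. Since $d\geq 9$ we have $d-17/4>\theta d$, so $\sup_u\|h(u,\cdot)\|_{1/\theta}<\infty$. By Young's inequality, the operator $hf(u)=\sum_vh(u,v)f(v)$ satisfies
\[
\|hf\|_{1/(\sigma+\theta-1)}\preceq\|f\|_{1/\sigma}\qquad\text{for }\theta\leq\sigma\leq 1.
\]
Root $\tau$, and let $k_i$ be the number of descendants of $i$, including $i$ itself. Define
\[
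f_i(u)=h(u,y_i)\prod_{j\text{ a child of }i}hf_j(u),\qquad \sigma_i=\min\{1,\ \theta+(k_i-1)(2\theta-1)\}.
\]
We claim that $\|f_i\|_{1/\sigma_i}\preceq 1$. If this holds for the children of $i$, then H\"older's inequality gives $\|f_i\|_{1/\sigma}\preceq 1$ with
\[
\sigma=\theta+\sum_{j\text{ a child of }i}\min\{\theta,\ k_j(2\theta-1)\}\geq\sigma_i.
\]
The claim follows by induction, since $\|f\|_p$ is non-increasing in $p$. At the root we have $\sigma_i=1$ because $m\geq 26$, and this is \eqref{eq:hsum}.
\end{proof}

We also use the following form of a lemma of Khas'minskii \cite{Khas}.

\begin{lem}\label{lem:khas}
Let $U:\V\to[0,\infty)$, write $GU(u)=\sum_vG(u,v)U(v)$, and suppose that $GU\leq b$ everywhere. If $X$ is a random walk from $u$ and $\Phi=\sum_{t\geq0}U(X_t)$, then
\[
\E\, e^{\Phi/(2b)}\leq 1+GU(u)/b\leq 2.
\]
\end{lem}

\begin{proof}
We have $\Phi^k\leq k!\sum_{t_1\leq\cdots\leq t_k}\prod_iU(X_{t_i})$. The Markov property gives $\E\Phi^k\leq k!\,b^{k-1}GU(u)$ for $k\geq 1$. Now sum the exponential series.
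\end{proof}

\subsection{Fingerprints}

From now on let $m=16d+34$. A \textbf{fingerprint} of a tree $T$ is a set $A$ of neighbours of $T$ in $\cC$ such that every tree other than $T$ has fewer than $m$ neighbours in $A$. Recall that $\cS_R$ is the set of trees meeting $B(o,R)$.

\begin{prop}\label{prop:finger}
Almost surely there exists $R_0<\infty$ such that the following holds for every integer $R\geq R_0$. Each $T\in\cS_{R+1}$ has a fingerprint of size at least $R^{1/20}$, and if $T\notin\cS_R$ then it has such a fingerprint contained in $\cS_R$.
\end{prop}

\begin{proof}
Fix a large $R$ and $x\in B(o,R+1)$. By the Borel--Cantelli lemma, it suffices to show that the conclusion fails for $T(x)$ with probability $\preceq R^{-d-2}$. Call a quantity \emph{negligible} if it decays faster than every power of $R$. Set
\[
a=\lceil\sqrt{\log R}\rceil,\qquad \ell=\lceil R^{1/2}\rceil,\qquad N=\lfloor R^{1/16}\rfloor,\qquad p=c_0D^{-a}=R^{-o(1)}.
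\]
Start Wilson's algorithm with a walk $X$ from $x$. Its loop-erasure $\Gamma$ is the future of $x$.

\medskip
\noindent\emph{Step 1: choosing neighbours of $\Gamma$.}
For $w\in B(o,2R)$, let $U_w(v)$ be the average of $G(z,v)$ over $z\in B(w,a)$. By \eqref{eq:conv} and \eqref{eq:avg}, $GU_w\preceq a^{4-d}$. Lemma \ref{lem:khas} gives, for some $c>0$,
\[
\P\Bigl(\sum_tU_w(X_t)>c_0\Bigr)\leq 2\exp(-ca^{d-4})\leq 2\exp\bigl(-c(\log R)^{5/2}\bigr).
\]
So, outside an event of negligible probability, every $w\in B(o,2R)$ is within distance $a$ of a vertex $z$ with $\sum_{v\in\Gamma}G(z,v)\leq c_0$. We condition on a path $\Gamma$ with this property for the rest of the proof. By \eqref{eq:hitball}, a walk from such a $z$ hits $B(o,R)$ and avoids $\Gamma$ with probability at least $c_0$. In particular $z\notin\Gamma$.

For $1\leq j\leq N$, let $w_j\in B(o,2R)$ be the first vertex of $\Gamma$ at distance $2j\ell$ from $x$, and choose $z_j\in B(w_j,a)$ as above. Follow a geodesic from $z_j$ to $w_j$, and let $y_j$ be the last vertex before it first meets $\Gamma$. We make these choices as functions of $\Gamma$. The vertices $y_j$ are adjacent to $\Gamma$ and have pairwise distances at least $\ell$. A walk from $y_j$ retraces the geodesic to $z_j$ with probability at least $D^{-a}$, so
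\begin{equation}\label{eq:p}
\mathbf P_{y_j}\bigl(\text{hit $B(o,R)$ and avoid $\Gamma$}\bigr)\geq p.
\end{equation}

\medskip
\noindent\emph{Step 2: many walks succeed.}
Let $Y^1,\ldots,Y^N$ be independent walks from $y_1,\ldots,y_N$. Call $j$ \emph{successful} if $Y^j$ hits $B(o,R)$, avoids $\Gamma$, and avoids $Y^1,\ldots,Y^{j-1}$. Let $\xi_j$ be the indicator of this event, and let $q_j$ be its conditional probability given $Y^1,\ldots,Y^{j-1}$. By \eqref{eq:p},
\[
\sum_jq_j\geq Np-\sum_i\Phi_i,\qquad\text{where}\quad \Phi_i=\sum_tU_i(Y^i_t),\quad U_i(v)=\sum_{j>i}G(y_j,v).
\]
Since the $y_j$ are separated, \eqref{eq:conv} gives $GU_i\leq b$ for a constant $b$, and also $GU_i(y_i)\preceq N\ell^{4-d}$. The $\Phi_i$ are independent and $N^2\ell^{4-d}\leq1$, so Lemma \ref{lem:khas} yields
\[
\E\exp\Bigl(\frac1{2b}\sum_i\Phi_i\Bigr)\preceq1.
\]
As $Np=R^{1/16-o(1)}$, the probability that $\sum_jq_j<Np/2$ is negligible. Next,
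\[
\E\bigl[e^{-\xi_j}\mid Y^1,\ldots,Y^{j-1}\bigr]=1-(1-e^{-1})q_j\leq e^{-q_j/2},
\]
so $\E\exp\sum_j(q_j/2-\xi_j)\leq1$. By Markov's inequality, there are at least $Np/8$ successful indices except with negligible probability.

\medskip
\noindent\emph{Step 3: two ways to continue the algorithm.}
First continue from $\Gamma$ with $Y^1,\ldots,Y^N$. Each successful walk then starts a new tree. Hence, except with negligible probability,
\begin{equation}\label{eq:out}
T(y_j)\neq T(x)\text{ for at least $Np/8$ indices $j$}.
\end{equation}
Alternatively, continue from $\Gamma$ with walks from all the vertices of $B(o,R)$, and only then use $Y^1,\ldots,Y^N$. A successful walk hits the current forest, since it hits $B(o,R)$. It does not do so on $\Gamma$, or on a branch created by an earlier $Y^i$. It therefore joins the future of a vertex of $B(o,R)$. Hence, except with negligible probability,
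\begin{equation}\label{eq:in}
T(y_j)\in\cS_R\text{ for at least $Np/8$ indices $j$}.
\end{equation}
Both \eqref{eq:out} and \eqref{eq:in} are events defined by $\F$ alone. So they hold simultaneously except with negligible probability.

\medskip
\noindent\emph{Step 4: no other tree has these neighbours.}
Fix $m$ of the vertices $y_j$. By Lemma \ref{lem:cond}, they lie in a single tree other than $T(x)$ with probability $\preceq\ell^{-(m-1)(d-4)}$.

Now consider the event that they lie in $m$ distinct trees other than $T(x)$, and that these trees have a common neighbour $W\neq T(x)$. Then for each of the $m$ indices there are $u_j\in W$ and $u_j'\in T(y_j)$ with $\dist(u_j,u_j')\leq r$. Apply Lemma \ref{lem:cond} to the tuple $\mathbf u$ and the pairs $(y_j,u'_j)$, and sum using Lemma \ref{lem:diagram}. The event has probability $\preceq\ell^{-(m-1)/4}$.

By a union bound, the probability that either event occurs for some choice of $m$ indices is
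\[
\preceq N^m\ell^{-(m-1)/4}\leq R^{-(m-2)/16}=R^{-d-2}.
\]
Suppose that neither does, and that \eqref{eq:out} and \eqref{eq:in} hold. If $T(x)\in\cS_R$, let $A$ be the set of trees appearing in \eqref{eq:out}. Otherwise let $A$ be the set of trees appearing in \eqref{eq:in}. In both cases $T(x)\notin A$, and $A$ is a fingerprint of $T(x)$ of size at least $Np/(8m)\geq R^{1/20}$.
\end{proof}

Given a permutation $\psi$ of the vertices of $\cC$, call a pair $\{T,W\}$ a \textbf{defect} if exactly one of $\{T,W\}$ and $\{\psi T,\psi W\}$ is an edge of $\cC$.

\begin{lem}\label{lem:propagate}
Assume the conclusion of Proposition \ref{prop:finger}. Suppose that $\psi$ has finitely many defects, and that every defect meets a set $Z$. If $\psi$ fixes each element of $\cS_R$, where $R\geq R_0$ and $R^{1/20}\geq m+|Z|$, then $\psi$ is the identity.
\end{lem}

\begin{proof}
We show by induction on $R'\geq R$ that $\psi$ fixes each element of $\cS_{R'}\setminus Z$. Let $T\in\cS_{R'+1}\setminus(\cS_{R'}\cup Z)$, and take a fingerprint $A\subseteq\cS_{R'}$ of $T$ with $|A|\geq m+|Z|$. Each $W\in A\setminus Z$ is fixed by $\psi$, and $\{T,W\}$ is not a defect, so $W$ is adjacent to $\psi T$. Thus $\psi T$ has at least $m$ neighbours in $A$, and $\psi T=T$.

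So $\psi$ fixes every tree outside $Z$. If $T\in Z$, it follows that all but finitely many neighbours of $T$ are neighbours of $\psi T$. Since $T$ has arbitrarily large fingerprints, $\psi T=T$ in this case too.
\end{proof}

\subsection{Rewiring a distant ball}\label{sec:rewire}

Start Wilson's algorithm with a walk $X$ from $o$, and let $\Gamma$ be its loop-erasure. Fix an integer $L\geq1$, and let $Q_n=B(X_n,L)$. We define a modified forest $\F_n$ as follows.

If $Q_n\cap\Gamma=\emptyset$, let $\F_n=\F$. Otherwise, choose for each $u\in Q_n\setminus\Gamma$ the first edge of a shortest path from $u$ to $\Gamma$ inside $Q_n$, the choices depending only on $X$. Obtain $\F_n$ by making these the outgoing edges of the vertices of $Q_n\setminus\Gamma$.

In the second case, let $P_n$ be the finite set of vertices whose future in $\F$ meets $Q_n$. In $\F_n$, each vertex of $P_n$ leads to $\Gamma$, and every other vertex keeps its future. So the trees of $\F_n$ have vertex sets $T(o)\cup P_n$ and $W\setminus P_n$ for $W\neq T(o)$. This identifies the trees of $\F_n$ with those of $\F$, and we regard $\cC^n=\cC_r(\F_n)$ as a graph with the same vertex set as $\cC$. An edge of $\cC^n$ that is not in $\cC$ is called \textbf{new}. When $Q_n$ meets $\Gamma$, the following hold.
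\begin{enumerate}
\item[(R1)] The graphs $\cC$ and $\cC^n$ differ in finitely many edges, each incident to a tree that meets $Q_n$.
\item[(R2)] Every new edge is incident to $T(o)$.
\item[(R3)] Every tree $W\neq T(o)$ that meets $Q_n$ is adjacent to $T(o)$ in $\cC^n$.
\end{enumerate}
The first holds because only the vertices of $P_n$ change trees, and the second because only $T(o)$ grows. For the third, take a future in $W$ that meets $Q_n$. Its last vertex in $Q_n$ belongs to $P_n$, and its next vertex belongs to $W\setminus P_n$.

Let $\sG_n$ be the event that $Q_n$ meets $\Gamma$, and also meets a tree that is neither equal to $T(o)$ nor adjacent to it in $\cC$. By (R3), there is a new edge on $\sG_n$.

\begin{prop}\label{prop:rewire}
The following hold.
\begin{enumerate}
\item $\P(\sG_n^c)\preceq 1/L$, uniformly in $n$.
\item For fixed $L$ and $u\in\V$, the probability that $T(u)\neq T(o)$ and $T(u)$ meets $Q_n$ tends to $0$ as $n\to\infty$.
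\item For fixed $L$ and any event $\sE$ that is measurable for the completed law of $\F$, we have $\P(\F\in\sE,\ \F_n\notin\sE)\to0$ as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $Q_n$ misses $\Gamma$. Then $n>L$, and $\Gamma$ uses only edges traversed by $X[0,n-L]$ or by $X[n,\infty)$. Since $\Gamma$ is an infinite path from $o$, these two pieces of the walk intersect. This has probability at most
\[
\sum_{s\leq n-L}\ \sum_{t\geq n}p_{t-s}(o,o)\leq\sum_{k\geq L}k\,p_k(o,o)\preceq L^{2-d/2}.
\]
Next condition on $X$ and fix $z$. If $\dist(T(z),T(o))\leq r$, then either $z\in T(o)$, or there are $u\in T(o)$ and $u'\in T(z)\neq T(o)$ with $\dist(u,u')\leq r$. Apply Lemma \ref{lem:cond}(1) to $u$, and then Lemma \ref{lem:cond}(2) to $(u',z)$. This gives
\[
\P\bigl(\dist(T(z),T(o))\leq r\mid X\bigr)\preceq\sum_{v\in\Gamma}\Bigl(G(z,v)+\sum_uG(v,u)g_4(u,z)\Bigr)\preceq\sum_tg_6(X_t,z).
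\]
Average over $z\in Q_n$ using \eqref{eq:avg}, and note that $\langle X_tX_n\rangle$ has the law of $\langle oX_{|t-n|}\rangle$. The probability that every tree meeting $Q_n$ is equal or adjacent to $T(o)$ is therefore
\[
\preceq\E\sum_t(L+\langle X_tX_n\rangle)^{6-d}\leq2\sum_vG(o,v)(L+\langle ov\rangle)^{6-d}\preceq L^{8-d}.
\]

(2) By Lemma \ref{lem:cond}, the conditional probability given $X$ is $\preceq\sum_{v\in Q_n}g_4(u,v)$. This tends to $0$ almost surely by transience.

(3) We first show that
\begin{equation}\label{eq:RN}
\P(\F_n\in\sE)\leq D^{|B(o,L)|}\,\P(\F\in\sE)\qquad\text{for all $n$ and $\sE$}.
\end{equation}
Condition on $X$, and suppose that $Q_n$ meets $\Gamma$. Identify $\Gamma\cup(\V\setminus B(o,k))$ to a single root, and take the uniform spanning tree of the resulting finite graph, oriented towards the root. By Wilson's algorithm, its law converges as $k\to\infty$ to the conditional law of $\F$ off $\Gamma$. For large $k$, our modification maps spanning trees to spanning trees, and each has at most $D^{|Q_n|}$ preimages. This proves the conditional form of \eqref{eq:RN} for cylinder events, and hence for all events. Now average over $X$.

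Choose a cylinder event $\sE_0$ with $\P(\F\in\sE\triangle\sE_0)\leq\varepsilon$. With probability tending to $1$, the ball $Q_n$ misses the vertices on which $\sE_0$ depends, and then $\F\in\sE_0$ if and only if $\F_n\in\sE_0$. By \eqref{eq:RN}, the limit superior in (3) is at most $(1+D^{|B(o,L)|})\varepsilon$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Rigidity and distinguishability of samples}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
For item (1), let $\sE$ be the event that some automorphism of $\cC$ moves $T(o)$. By transitivity and countability, it suffices to show that $\sE$ is null. For item (2), we may assume that $H$ is countable, and we let $\sE$ be the event that $\cC\cong H$. Suppose in either case that $q=\P(\sE)>0$.

Choose $L$ so that $\P(\sG_n^c)\leq q/4$ for all $n$. Then choose $R$ so that
\[
R^{1/20}\geq m+2|B(o,L)|\qquad\text{and}\qquad\P(R_0>R)\leq q/4.
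\]
We write $\sE$ as a countable union of events $\sE_f$.
\begin{itemize}
\item For item (1), $f$ is a map $B(o,R)\to\V$. The event $\sE_f$ is that some automorphism of $\cC$ moves $T(o)$ and sends $T(u)$ to $T(f(u))$ for every $u\in B(o,R)$.
\item For item (2), $f$ is a map $B(o,R)\to V(H)$. The event $\sE_f$ is that some isomorphism $\cC\to H$ sends $T(u)$ to $f(u)$ for every $u\in B(o,R)$.
\end{itemize}
All these events are analytic, and hence measurable for the completed law. Choose finitely many $f$ whose events have union of probability at least $3q/4$. Let $I$ be the finite set consisting of $B(o,R)$ and, for item (1), the images of these maps.

By Proposition \ref{prop:rewire}(2) and (3), for large $n$ the following all hold with positive probability:
\begin{itemize}
\item $R_0\leq R$, and $\sG_n$ occurs;
\item both $\F$ and $\F_n$ belong to $\sE_f$, for one of the chosen maps $f$;
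\item for each $u\in I$, either $T(u)=T(o)$ or $T(u)$ misses $Q_n$.
\end{itemize}
Fix such an outcome. By the last condition, the tree of $\F_n$ containing $u\in I$ is the one identified with $T(u)$. So the definition of $\sE_f$ gives maps $\phi$ for $\cC$ and $\phi'$ for $\cC^n$ that agree on $\cS_R$. The permutation $\psi=\phi^{-1}\phi'$ fixes each element of $\cS_R$. Let $\Delta$ be the finite set of pairs on which $\cC$ and $\cC^n$ differ. Let $Z$ be the set of trees meeting $Q_n$, so that $|Z|\leq|B(o,L)|$ and every pair in $\Delta$ meets $Z$.

For item (2), $\psi$ is an isomorphism $\cC^n\to\cC$, so its set of defects is exactly $\Delta$. Lemma \ref{lem:propagate} shows that $\psi$ is the identity. Hence $\Delta=\emptyset$, which is impossible on $\sG_n$.

For item (1), suppose that $e\notin\Delta$ and $\phi'e\notin\Delta$. Then
\[
e\in\cC\iff e\in\cC^n\iff\phi'e\in\cC^n\iff\phi'e\in\cC\iff\psi e\in\cC.
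\]
So $\psi$ has finitely many defects, each meeting $Z\cup(\phi')^{-1}Z$. Lemma \ref{lem:propagate} gives $\phi=\phi'$. Thus $\phi$ is an automorphism of both $\cC$ and $\cC^n$, and it permutes the new edges. By $\sG_n$ and (R3), there is a new edge $\{T(o),W\}$ such that $W$ meets $Q_n$. By (R2), its image under $\phi^{-1}$ contains $T(o)$. Since $\phi$ moves $T(o)$, we must have $W=\phi T(o)=T(f(o))$. This contradicts the third condition above, as $f(o)\in I$.

The last sentence of item (2) follows by conditioning on the independent forest.
\end{proof}

\subsection{The typical edge}\label{sec:typical}

Call a finite graph \textbf{sturdy} if it is $160$-connected: it has more than $160$ vertices, and remains connected when fewer than $160$ vertices are removed. The charging argument in the next lemma is modelled on that of Lov\'asz and Yemini \cite{LY}.

\begin{lem}\label{lem:charge}
Let $H$ be sturdy, and let $\partial\subsetneq V(H)$ have at least two elements. Let $H'$ be obtained from $H$ by deleting the edges inside $\partial$. Then $H'$, with boundary $\partial$, is almost surely not faithfully ubiquitous in $\cC$.
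\end{lem}

\begin{proof}
We apply Theorem \ref{thm:HP}(2). Let $\cP$ be a partition of $E(H')$, and let $V_\circ=V(H)\setminus\partial$. Since $d/(d-4)\leq9/5$,
\begin{equation}\label{eq:eta}
\frac{\eta(\cP)}{d-4}\geq\sum_{P\in\cP}\Bigl(|V(P)|-\frac95\Bigr)-|V_\circ|.
\end{equation}
Each summand is positive. If $V(P)=V(H)$ for some $P$, the right side is at least $|\partial|-9/5>0$. Suppose that there is no such $P$.

Call an interior vertex \emph{private} if it lies in only one set $V(P)$, and let $V'(P)$ be $V(P)$ with its private vertices removed. If $V'(P)\neq V(P)$, then $V'(P)$ separates these private vertices from $V(H)\setminus V(P)$ in $H$, so $|V'(P)|\geq160$. In particular $|V'(P)|\geq2$ for every $P$. The right side of \eqref{eq:eta} equals
\[
\sum_{P\in\cP}\Bigl(|V'(P)|-\frac95\Bigr)-\#\{\text{non-private interior vertices}\}.
\]
Let each $P$ divide its summand equally among the vertices of $V'(P)$. Each share is at least $1/10$, and is at least $9/10$ if $|V'(P)|\geq18$.

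A non-private interior vertex $v$ receives at least two shares. If one of them comes from a class with $|V'(P)|\geq18$, then $v$ receives at least $1$. Otherwise every class containing an edge at $v$ has $|V(P)|=|V'(P)|\leq17$, and so contains at most $16$ edges at $v$. As $v$ has degree at least $160$, it receives at least ten shares, and again at least $1$ in total. Some boundary vertex also receives a share, since $H$ is connected. Hence $\eta(\cP)>0$.
\end{proof}

\begin{prop}\label{prop:sturdy}
The following hold almost surely.
\begin{enumerate}
\item For every $K$, any two distinct trees lie together in only finitely many sturdy subgraphs of $\cC$ with at most $K$ vertices.
\item Every finite set of trees is contained in a sturdy subgraph of $\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $H'$ and $\partial$ be as in Lemma \ref{lem:charge}. Consider the property of a $\partial$-indexed tuple of components that it extends to infinitely many copies of $H'$ with pairwise disjoint interiors. This is a tail property. Indeed, under an allowed change, all but finitely many components are unaltered and each boundary component loses only finitely many neighbours, so all but finitely many of the copies survive. By Theorem \ref{thm:indist} and Lemma \ref{lem:charge}, almost surely no tuple of distinct trees has this property, for any of the countably many choices of $H'$ and $\partial$.

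Suppose that two trees lie in infinitely many sturdy subgraphs of bounded size. By the sunflower lemma, there is an infinite subfamily whose vertex sets are distinct and have the same pairwise intersection $\partial$. This set contains the two trees. Passing to a further subfamily, we may assume that the subgraphs are isomorphic by maps fixing $\partial$ pointwise. This gives a tuple with the property just excluded.

(2) Apply Theorem \ref{thm:HP}(1) to the union of $160$ internally disjoint paths of length $d$ between two boundary vertices. The hypothesis holds because $(d-8)d\leq(d-4)(d-1)$, and because a proper part of one of the paths has at most as many edges as interior vertices. So any two trees are joined by $160$ internally disjoint paths in $\cC$.

Take $R_1\geq R_0$ with $R_1^{1/20}\geq160$ and $|\cS_{R_1}|>160$. For all large $R$, any two elements of $\cS_{R_1}$ are joined by $160$ internally disjoint paths within $\cS_R$. Remove fewer than $160$ vertices from $\cS_R$. The remaining elements of $\cS_{R_1}$ are still connected to each other. By Proposition \ref{prop:finger}, each remaining tree in $\cS_{R'+1}\setminus\cS_{R'}$, where $R_1\leq R'<R$, has a remaining neighbour in $\cS_{R'}$. So $\cS_R$ induces a sturdy graph for all large $R$.
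\end{proof}

We now define the typical edge. For an edge $e$ of $\cC$, let $\pi_e$ be the uniform probability measure on the set of vertices of $\G$ within distance $\lceil r/2\rceil$ of both trees of $e$. This set is non-empty, and is finite by \eqref{eq:finitecontact}. Regard $\cC$ as a graph on $\mathbb N$ by listing the trees according to a fixed enumeration of $\V$. For an isomorphism-invariant Borel set $\sA$ of graphs with a marked edge, define
\[
\mu_{\G,r}(\sA)=\frac1{\lambda_{\G,r}}\,\E\sum_e\pi_e(o)\one\bigl((\cC,e)\in\sA\bigr),\qquad\text{where}\quad\lambda_{\G,r}=\E\sum_e\pi_e(o).
\]
At most $|B(o,r)|^2$ edges have $\pi_e(o)>0$, so $0<\lambda_{\G,r}<\infty$. By ergodicity, a property that does not involve the marked edge has the same probability, $0$ or $1$, under $\mu_{\G,r}$ as it has for $\cC$.

Amenable transitive graphs are unimodular. Thus $\sum_vM(o,v)=\sum_vM(v,o)$ for every $M:\V^2\to[0,\infty]$ that is invariant under the diagonal action of the automorphism group \cite[Chapter 8]{LP}. Let $\Psi\geq0$ be an isomorphism-invariant Borel function of a graph with two marked edges, and suppress the graph from the notation. Taking $M(u,v)=\E\sum_{e,e'}\pi_e(u)\pi_{e'}(v)\Psi(e,e')$ gives
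\begin{equation}\label{eq:MTP}
\int\sum_{e'}\Psi(e,e')\,d\mu_{\G,r}=\int\sum_{e'}\Psi(e',e)\,d\mu_{\G,r}.
\end{equation}
Every edge $e$ of $\cC_1(\F)$ is also an edge of $\cC_r(\F)$. Transporting mass between the two versions of $\pi_e$ shows in the same way that
\begin{equation}\label{eq:lambda}
\lambda_{\G,r}\geq\lambda_{\G,1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Consider a graph satisfying the conclusions of Proposition \ref{prop:sturdy}. Let $\kappa(e,e')$ be the least number of vertices in a sturdy subgraph containing the endpoints of $e$ and $e'$. Let $n_K(e)<\infty$ be the number of edges $e'$ with $\kappa(e,e')\leq K$, and put
\[
w(e,e')=\sum_{K\geq\kappa(e,e')}\frac{2^{-K}}{n_K(e)+n_K(e')}.
\]
Then $w$ is isomorphism-invariant, symmetric, and strictly positive, and $\sum_{e'}w(e,e')\leq1$.

Write $\mu_i=\mu_{\G_i,r_i}$ and $\nu=\mu_1+\mu_2$. Let $\rho=d\mu_1/d\nu\in[0,1]$ be the density on the $\sigma$-algebra of isomorphism-invariant Borel sets, and let $\Psi(e,e')=w(e,e')\one(\rho(e)>\rho(e'))$. Applying \eqref{eq:MTP} first for $\mu_1$ and then for $\nu$,
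\[
\int\sum_{e'}\rho(e)\Psi(e,e')\,d\nu=\int\sum_{e'}\rho(e)\Psi(e',e)\,d\nu=\int\sum_{e'}\rho(e')\Psi(e,e')\,d\nu.
\]
These integrals are finite, so we may subtract the last from the first. It follows that, $\nu$-almost everywhere, $\Psi(e,e')=0$ for all $e'$. By \eqref{eq:MTP}, the same is true of $\Psi(e',e)$. Hence $\rho$ takes the same value at all edges of the graph, $\nu$-almost everywhere.

By ergodicity, there are constants $c_i$ such that $\rho=c_i$ at every edge of $\cC_{r_i}(\F_i)$ almost surely. If $c_1=c_2$, then $\mu_1$ is a multiple of $\nu$, so $\mu_1=\mu_2$. Otherwise the property that $\rho=c_1$ at every edge distinguishes the two graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\sA_k$ be the event that the marked edge lies in a clique with $k$ vertices. An edge in arbitrarily large cliques lies in infinitely many cliques with $161$ vertices, and these are sturdy. By Proposition \ref{prop:sturdy}(1), we can therefore fix $k$ with $\mu_{\G,r}(\sA_k)<1/2$. By Theorem \ref{thm:typical}, it suffices to show that $\mu_{\G',r'}(\sA_k)\to1$ as $r'\to\infty$.

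We work in $\G'$, with $r'\geq3$. If $\pi_e(o)>0$, then the two trees of $e$ and the trees meeting $B(o,r'/3)$ together form a clique in $\cC_{r'}(\F')$. By \eqref{eq:lambda},
\[
\mu_{\G',r'}(\sA_k^c)\leq\lambda_{\G',1}^{-1}\,|B(o,r')|^2\,\P\bigl(B(o,r'/3)\text{ meets fewer than $k$ trees}\bigr).
\]
Place $2dk$ points along a geodesic in this ball, at pairwise distances of order $r'$. If the ball meets fewer than $k$ trees, then $2d$ of these points lie in one tree. By Theorem \ref{thm:BKPS}, the right side is at most $C(r')^{2d-(2d-1)(d-4)}$, where $C$ depends only on $\G'$ and $k$. This tends to $0$.
\end{proof}

\subsection{Triangles}

\begin{lem}\label{lem:triangle}
Let $\G$ be a Cayley graph of $\Z^d$, with $d\geq9$, whose cycle space modulo $2$ is generated by cycles of length at most $2r+1$. Then almost surely every edge of $\cC_r(\F)$ lies in a triangle.
\end{lem}

\begin{proof}
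Suppose that $T$ and $W$ are adjacent and have no common neighbour. Then every vertex within distance $r$ of both lies in $T\cup W$. Considering a shortest path between them shows that $\dist(T,W)=1$. So the set $J$ of edges of $\G$ joining $T$ to $W$ is non-empty, and it is finite by \eqref{eq:finitecontact}.

A cycle of length at most $2r+1$ through an edge of $J$ stays within distance $r$ of both endpoints of that edge. It therefore stays in $T\cup W$, and crosses $J$ an even number of times. Hence every cycle crosses $J$ an even number of times, and $J$ is the edge boundary of a set of vertices. The trees $T$ and $W$ use no edge of $J$, so they lie on opposite sides of this finite cut. Both are infinite, which is impossible because $\G$ is one-ended.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
The cycle space of $\Z^d$ is generated by unit squares. That of the Cayley graph in item (2) is generated by triangles, since each additional edge forms a triangle with two edges of $\Z^d$, and each unit square is a sum of two triangles. So Lemma \ref{lem:triangle} gives both positive statements. By ergodicity, it remains to show that for $\G=\Z^d$ and $r=1$, with positive probability some edge lies in no triangle.

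\medskip
\noindent\emph{The construction.}
Write points as $(t,y)\in\Z\times\Z^{d-1}$, and let $\mathbf e$ be a coordinate vector of $\Z^{d-1}$. For a large integer $L$, define an \emph{axis} and a \emph{sheath} by
\begin{align*}
A&=\{(t,0):-2L\leq t\leq0\},\\
S&=\{(t,y):-L\leq t\leq0,\ \|y\|_\infty=1\}\cup\{(-L,j\mathbf e):1\leq j\leq L\}.
\end{align*}
Their \emph{tips} are $(-2L,0)$ and $(-L,L\mathbf e)$. Split the axis into $A_{\rm in}=\{(t,0):-L\leq t\leq0\}$ and $A_{\rm out}=A\setminus A_{\rm in}$. A prime denotes reflection under $t\mapsto1-t$. The sets $A,S,A',S'$ are disjoint and connected, and their union $K$ has $O(L)$ vertices. Every neighbour of $A_{\rm in}$ lies in $A\cup S\cup A'$, and symmetrically for $A'_{\rm in}$.

Start Wilson's algorithm with walks from the four tips. Let $\sG$ be the event that these walks are pairwise disjoint and do not visit $K$ after time $0$. Each tip is the end of a straight segment in $K$, and the rest of $K$ is at distance at least $L-1$ from it. If a walk begins with $k$ steps continuing that segment, it later hits $K$ with probability $\preceq k^{3-d}+L^{3-d}$. Two of the walks intersect with probability $\preceq L^{4-d}$. Fixing a large $k$, we get $\P(\sG)\geq c$ for all large $L$, where $c>0$ does not depend on $L$.

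Next run walks from the other vertices of $K$. Order them so that each has a neighbour in its own set that comes earlier or is the tip, and prescribe one such neighbour. Let $\sH$ be the event that each of these walks steps first to its prescribed neighbour. It has positive probability and is independent of the first four walks. On $\sG\cap\sH$, the forest $F$ built so far has four components, containing $A,S,A',S'$ respectively. They extend to four distinct trees $T_A,T_S,T_{A'},T_{S'}$, and $T_A$ is adjacent to $T_{A'}$.

\medskip
\noindent\emph{Excluding a common neighbour.}
For $Y\in\{A_{\rm out},S,A'_{\rm out},S'\}$, let $\widehat Y$ be the union of $Y$ with the trace of the walk from the tip in $Y$. Define
\[
\Xi(Y,Y')=\sum_{v\in\widehat Y}\sum_{v'\in\widehat{Y'}}g_8(v,v').
\]
Condition on the walks used so far, and assume that $\sG\cap\sH$ holds. All neighbours of $A_{\rm in}$ belong to $F$. So a vertex $u$ can belong to $T_A\setminus A_{\rm in}$ only if its walk hits $\widehat A_{\rm out}$, which has probability at most $\sum_{v\in\widehat A_{\rm out}}G(u,v)$. This bound remains valid after branches of other trees have been added. The analogous bounds hold for $T_{A'}\setminus A'_{\rm in}$, $T_S$, and $T_{S'}$.

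Let $W$ be a common neighbour of $T_A$ and $T_{A'}$. If $W\notin\{T_S,T_{S'}\}$, then $W$ is disjoint from $F$. It must contain a neighbour of some $u\in T_A\setminus A_{\rm in}$ and a neighbour of some $u'\in T_{A'}\setminus A'_{\rm in}$. Run the walks from $u$ and $u'$, and then apply Lemma \ref{lem:cond}(2) to the two neighbours. By \eqref{eq:conv}, this case has probability
\[
\preceq\sum_{v\in\widehat A_{\rm out}}\ \sum_{v'\in\widehat{A'}_{\rm out}}\ \sum_{u,u'}G(v,u)g_4(u,u')G(u',v')\preceq\Xi(A_{\rm out},A'_{\rm out}).
\]
If $W=T_S$, then $W$ contains no neighbour of $A'_{\rm in}$, so it contains a neighbour of some $u'\in T_{A'}\setminus A'_{\rm in}$. This has probability
\[
\preceq\sum_{v\in\widehat S}\ \sum_{v'\in\widehat{A'}_{\rm out}}g_4(v,v')\leq\Xi(S,A'_{\rm out}).
\]
The case $W=T_{S'}$ is symmetric.

In each of these three pairs $(Y,Y')$, the two sets have $O(L)$ vertices and are at distance at least $L$. Since $d>12$, we may apply \eqref{eq:conv} once for each of the two walks, obtaining
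\[
\E\,\Xi(Y,Y')\preceq L^2\cdot L^{8-d}+L\cdot L^{10-d}+L^{12-d}\preceq L^{12-d}.
\]
Therefore
\[
\P\bigl(\sG\text{ holds, and $T_A$ and $T_{A'}$ have no common neighbour}\mid\sH\bigr)\geq c-O(L^{12-d}),
\]
which is positive for large $L$.
\end{proof}

\section{Closing remarks and open problems}\label{sec:closing}

\subsection{First order theories}

The sentence in Theorem \ref{thm:triangle} differs from a ubiquity statement only in assuming that the two boundary vertices are adjacent. So for $d\geq13$, a single such assumption already destroys the universality proved in \cite{HP}. For $9\leq d\leq12$, the third tree produced by Lemma \ref{lem:triangle} is hidden among infinitely many distant common neighbours. Theorem \ref{thm:main}(3) still separates models in these dimensions, but the property it uses need not be first order.

\begin{question}
For $9\leq d\leq12$, does the almost sure first order theory of $\cC_r(\F)$ depend only on $d$?
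\end{question}

\subsection{Recovering the ambient graph}

Theorem \ref{thm:typical} reduces the problem of distinguishing two models to that of finding one statistic of the typical edge on which they differ. We have found such a statistic for every $d\geq 9$ only when one range is much larger than the other.

\begin{question}
Let $d\geq9$. Does $\mu_{\G,r}$ determine $r$ when $\G$ is known? Does it determine $\G$ up to quasi-isometry?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBGLW} P. Balister, B. Bollob\'as, K. Gunderson, I. Leader, and M. Walters. Random geometric graphs and isometries of normed spaces. \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{BKPS} I. Benjamini, H. Kesten, Y. Peres, and O. Schramm. Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\ldots$. \emph{Ann. of Math.} 160 (2004), 465--491.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres, and O. Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29 (2001), 1--65.

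\bibitem{BJ} A. Bonato and J. Janssen. Infinite random geometric graphs. \emph{Ann. Comb.} 15 (2011).

\bibitem{HSC} W. Hebisch and L. Saloff-Coste. Gaussian estimates for Markov chains and random walks on groups. \emph{Ann. Probab.} 21 (1993), 673--709.

\bibitem{Hut} T. Hutchcroft. Indistinguishability of collections of trees in the uniform spanning forest. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 917--927.

\bibitem{HN} T. Hutchcroft and A. Nachmias. Indistinguishability of trees in uniform spanning forests. \emph{Probab. Theory Related Fields} 168 (2017), 113--152.

\bibitem{HP} T. Hutchcroft and Y. Peres. The component graph of the uniform spanning forest: transitions in dimensions $9,10,11,\ldots$. \emph{Probab. Theory Related Fields} 175 (2019). Numbering follows arXiv:1702.05780.

\bibitem{Khas} R. Z. Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959), 309--318.

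\bibitem{Khe} A. Khezeli. Shift-coupling of random rooted graphs and networks. arXiv:1703.06619.

\bibitem{LLP} X. Li, R. Liu, and Y. Peres. Random walk on an induced component of the uniform spanning forest. arXiv:2611.34095.

\bibitem{LY} L. Lov\'asz and Y. Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{LMS} R. Lyons, B. J. Morris, and O. Schramm. Ends in uniform spanning forests. \emph{Electron. J. Probab.} 13 (2008), 1702--1725.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{LPS} R. Lyons, Y. Peres, and X. Sun. Induced graphs of uniform spanning forests. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

\bibitem{LS} R. Lyons and O. Schramm. Indistinguishability of percolation clusters. \emph{Ann. Probab.} 27 (1999), 1809--1836.

\bibitem{Pem} R. Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} 19 (1991), 1559--1574.

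\bibitem{Wilson} D. B. Wilson. Generating random spanning trees more quickly than the cover time. \emph{Proc. 28th ACM Symposium on the Theory of Computing} (1996), 296--303.

\bibitem{Woess} W. Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\bibitem{YG} L. Yartseva and M. Grossglauser. On the performance of percolation graph matching. \emph{Proc. First ACM Conference on Online Social Networks} (2013).

\end{thebibliography}

\end{document}
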